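\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thr}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{de}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CH}{\mathsf{CH}}
\DeclareMathOperator{\St}{St}

\title{A Normal, Non-Paracompact Box Product\\ of Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. Then there is a compact space $K$, of weight $\aleph_2$, whose box power $\square K^\om$ is collectionwise normal and $\aleph_1$-paracompact, but not paracompact. This gives a consistent answer, with compact factors, to a question of Kunen. It follows that Kunen's reduction of box products of compact spaces to nabla products does not extend from paracompactness to normality.

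Under the same hypothesis there are two paracompact box powers of compact spaces whose product is not normal.
\end{abstract}

\section{Introduction}

Given Tychonoff spaces $Y_n$, for $n\in\om$, their \emph{box product}, $\square_n Y_n$, is the Cartesian product with the topology generated by all products of open sets. Identifying sequences which differ in only finitely many places gives the \emph{nabla product}, $\nabla_n Y_n$. When every factor is $Y$ we write $\square Y^\om$ and $\nabla Y^\om$.

The box product problem, which goes back to Tietze and A.~H.~Stone, asks which box products are normal and which are paracompact. See \cite{vD80,Wi,RW} for surveys. For compact factors the two properties have so far gone together. Rudin \cite{Ru} proved from $\CH$ that countable box products of compact metrizable spaces are paracompact. Kunen \cite{Ku} showed that, for compact factors, $\square_n Y_n$ is paracompact exactly when $\nabla_n Y_n$ is, and that under $\CH$ this happens exactly when $\square_n Y_n$ has Lindel\"of degree at most $\aleph_1$. On the other side, van Douwen \cite{vD77} showed that $\square (2^{\om_2})^\om$ is not even normal. As Roitman \cite{Ro10} observes, the positive results in the subject establish paracompactness, while the negative ones refute normality. Kunen asked whether a box product of infinitely many non-discrete spaces can be normal without being paracompact (the question is recorded in \cite{Pe}). His wording allows arbitrary factors. Our concern is the compact case, where we know of no earlier example in any model of set theory.

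Barriga-Acosta and Gartside \cite{BG} showed that one strong form of normality does force paracompactness. They prove that monotonically normal nabla products of metrizable spaces are hereditarily paracompact. They also use a theorem of Gartside \cite{Ga} to reach the same conclusion for certain nabla powers, by an argument which applies to all of them. So if $K$ is compact and $\nabla K^\om$ is monotonically normal, then $\square K^\om$ is paracompact. We show that collectionwise normality is not enough, even when it is assumed of the box product itself. We work under the following consequence of $\mathsf{GCH}$:
\[
2^{\aleph_0}=\aleph_1 \quad\text{and}\quad 2^{\aleph_1}=\aleph_2. \tag{$*$}
\]

Our main result (Theorem~\ref{T:main}) is: \emph{under $(*)$ there is a compact zero-dimensional space $K$, of weight $\aleph_2$ and character $\aleph_1$, such that $\square K^\om$ is collectionwise normal and $\aleph_1$-paracompact, but not paracompact.} By Kunen's theorem neither the weight nor the character can be lowered in the presence of $\CH$. In particular, the example says nothing about metrizable factors. We deduce (Corollary~\ref{C:transfer}) that a nabla product of compact spaces can be normal while the corresponding box product is not.

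The space $K$ is the Stone space of an algebra of subsets of $2^{\om_1}$, built in $\om_2$ steps. The underlying idea is familiar from the Kunen line \cite{JKR} and from constructions of van Douwen \cite{vD92} and Przymusi\'nski \cite{Pr}: refine a topology so that it becomes locally small, while arranging that sets with many common limit points keep at least one. Barriga-Acosta and Gartside \cite{BGD} carried out a construction of this type on $2^{\om_1}$, also under $(*)$, to show that $\square([0,1]^{\om_2})^\om$ is not a $D$-space. There it suffices to find one bad closed subspace. To obtain normality we must control every point added by compactification, and every countable sequence of such points.

In Section~\ref{S:towers} we describe chains of algebras along which each ultrafilter eventually stops splitting. In Section~\ref{S:construction} we use an Ulam matrix to handle countably many ultrafilters at once, and construct $K$. Its properties are verified in Section~\ref{S:main}. In Section~\ref{S:products} a simpler construction shows that, under $(*)$, the product of two paracompact box powers of compact spaces need not be normal. We finish with some open problems.

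\section{Preliminaries}

\subsection{Set Theory}

From Section~\ref{S:towers} through Section~\ref{S:products} we assume $(*)$. Thus $\aleph_1^{\aleph_0}=\aleph_1$ and $\aleph_2^{\aleph_1}=\aleph_2$.

For each $\gamma<\om_1$ fix an injection $\iota_\gamma:\gamma\to\om$, and set
\[ U_{\beta,n}=\{\gamma<\om_1 : \beta<\gamma \text{ and } \iota_\gamma(\beta)=n\} \qquad (\beta<\om_1,\ n\in\om). \]
This is an \emph{Ulam matrix}. For fixed $n$ the sets $U_{\beta,n}$ are pairwise disjoint, while for fixed $\beta$ they cover $\om_1\setminus(\beta+1)$. Let $\cT$ consist of $\om_1$, its singletons, and all the $U_{\beta,n}$.

\subsection{Box and Nabla Products}

\begin{thr}[Kunen \cite{Ku}]\label{T:Kunen}
Let $Y_n$ be compact, for $n\in\om$.

(1) The quotient map $\square_n Y_n\to\nabla_n Y_n$ is closed.

(2) $\square_n Y_n$ is paracompact if and only if $\nabla_n Y_n$ is paracompact.

(3) Under $\CH$, $\square_n Y_n$ is paracompact if and only if each of its open covers has a subcover of size at most $\aleph_1$. In particular, it is paracompact if every $Y_n$ has weight at most $\aleph_1$.
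\end{thr}

Write $Y_\delta$ for $Y$ with the topology generated by its $G_\delta$ sets. The classes of constant sequences form a closed copy of $Y_\delta$ in $\nabla Y^\om$ \cite[Lemma~4.4]{Wi}.

\subsection{Covering Properties}

A space is \emph{$\aleph_1$-paracompact} if every open cover of size at most $\aleph_1$ has a locally finite open refinement. It is \emph{meta-Lindel\"of} if every open cover has a point-countable open refinement. Its \emph{extent} is the supremum of the sizes of its closed discrete subsets. The next lemma is standard.

\begin{lemma}\label{L:extent}
In a meta-Lindel\"of space of extent at most $\aleph_1$, every open cover has a subcover of size at most $\aleph_1$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be a point-countable open refinement, and let $E$ be maximal such that no member of $\mathcal V$ contains two points of $E$. Then $E$ is closed and discrete, so at most $\aleph_1$ members of $\mathcal V$ meet it. By maximality these members cover the space.
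\end{proof}

We also use Tamano's theorem \cite{Ta} that $Y$ is paracompact whenever $Y\times\beta Y$ is normal, and Jones' Lemma: a normal space with a dense subset of infinite size $\kappa$ has no closed discrete subset of size $2^\kappa$.

\subsection{Stone Spaces}

Let $\cA$ be an algebra of subsets of a set $B$, separating the points of $B$. Its Stone space, $\St(\cA)$, is the compact space of ultrafilters on $\cA$, with basic clopen sets $\widehat a=\{u : a\in u\}$. We identify $p\in B$ with $\{a\in\cA : p\in a\}$. A family of sets \emph{avoids} a set $Q$ of ultrafilters if none of its members belongs to any $q\in Q$.

Let $\cA'$ be a subalgebra of $\cA$. The restriction map $u\mapsto u\cap\cA'$ is a continuous surjection of $\St(\cA)$ onto $\St(\cA')$. We say $u$ is \emph{determined by $\cA'$} if every member of $u$ contains a member of $u\cap\cA'$. In that case $u$ is the only extension of $u\cap\cA'$. An \emph{$\cA'$-box} is a set $\prod_n\widehat{a_n}$ with every $a_n$ in $\cA'$. If all coordinates of $x\in\square\St(\cA)^\om$ are determined by $\cA'$, then the $\cA'$-boxes containing $x$ form a neighborhood base at $x$.

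\section{Towers of Algebras}\label{S:towers}

\subsection{Thin Sets}

Let $B$ be the set of functions from $\om_1$ to $2$, so $|B|=\aleph_2$. For $p\in B$ and $\alpha<\om_1$, the \emph{cone of level $\alpha$} around $p$ is $[p\rest\alpha]=\{p'\in B : p'\rest\alpha=p\rest\alpha\}$. Give $B$ the topology generated by the cones.

By $\CH$ there are maps $h_\alpha:B\to\om_1$ whose non-empty fibers are precisely the cones of level $\alpha$. Let $\cC$ be the $\sigma$-algebra generated by the sets $h_\alpha^{-1}(T)$, for $\alpha<\om_1$ and $T\in\cT$. Then $\cC$ has size $\aleph_1$ and contains all cones. Each member of $\cC$ is a union of cones of a single level, and so is clopen.

Call a subset $L$ of $B$ \emph{thin} if it is Lindel\"of and $|L|\le\aleph_1$. Singletons, closed subsets of thin sets, and countable unions of thin sets are thin. Put $L[\alpha]=\bigcup_{p\in L}[p\rest\alpha]$.

\begin{lemma}\label{L:thin}
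Let $L$ be thin.

(1) Each $L[\alpha]$ is in $\cC$, and every open set containing $L$ contains some $L[\alpha]$.

(2) $L$ is closed. If $L'$ is thin and disjoint from $L$, then some member of $\cC$ contains $L$ and misses $L'$.
\end{lemma}
\begin{proof}
The cones of level $\alpha$ form an open partition of $B$, so only countably many of them meet $L$. Hence $L[\alpha]\in\cC$. If $G\supseteq L$ is open, cover $L$ by countably many cones contained in $G$, and let $\alpha$ bound their levels. Then $L[\alpha]\sub G$. Taking $G$ to be the complement of a point shows $L=\bigcap_\alpha L[\alpha]$, which is closed. For the last claim take $G=B\setminus L'$.
\end{proof}

A \emph{funnel} around a thin set $L$ is a decreasing sequence $(c_\alpha)_{\alpha<\om_1}$ in $\cC$ such that $c_0=B$, $L\sub c_{\alpha+1}\sub L[\alpha]$, and $c_\delta=\bigcap_{\alpha<\delta}c_\alpha$ for limit $\delta$. For example, $c_\alpha=B\cap\bigcap_{\beta<\alpha}L[\beta]$ defines a funnel. The \emph{rings} of a funnel are the sets $e_\alpha=c_\alpha\setminus c_{\alpha+1}$. They partition $B\setminus L$. By Lemma~\ref{L:thin}, every closed set missing $L$ is covered by countably many rings.

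Let $u$ be an ultrafilter on an algebra of subsets of $B$ containing $\cC$. We say $u$ \emph{lies over} the thin set $L$ if every member of $\cC$ containing $L$ is in $u$. It lies over a point $p$ if it lies over $\{p\}$. If $u$ lies over $L$, then it lies over every larger thin set and, by Lemma~\ref{L:thin}(2), over no thin set disjoint from $L$. If $u$ does not lie over $L$, then some member of $u\cap\cC$ misses $L$.

\begin{lemma}\label{L:Ulam}
Let $Q$ be a countable set of such ultrafilters, none lying over a point. Then $B$ has a countable cover by members of $\cC$ which avoids $Q$.
\end{lemma}
\begin{proof}
If an ultrafilter contains a cone of every level, then these cones are nested, and it lies over their common point. So each $q\in Q$ contains no cone of some level, and hence none of any higher level. Fix $\alpha$ such that the cones of level $\alpha$ avoid $Q$. For each $q\in Q$ and $n\in\om$ there is at most one $\beta$ with $h_\alpha^{-1}(U_{\beta,n})\in q$. Take $\beta$ different from all these. The sets $h_\alpha^{-1}(U_{\beta,n})$, for $n\in\om$, and $h_\alpha^{-1}(\{\gamma\})$, for $\gamma\le\beta$, form the required cover.
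\end{proof}

\subsection{Towers}

An algebra $\cA$ of subsets of $B$ is \emph{patched} if $\cC\sub\cA$ and
\[ \bigcup_{j\in\om}(c_j\cap a_j)\in\cA \quad\text{whenever the $c_j\in\cC$ are pairwise disjoint and } a_j\in\cA. \]
Write $\langle\cG\rangle$ for the smallest patched algebra containing $\cG$. Then $\langle\emptyset\rangle=\cC$, and by $\CH$, $|\langle\cG\rangle|=\aleph_1$ whenever $|\cG|\le\aleph_1$. For $a,S\sub B$, say that $a$ is \emph{in $\cA$ off $S$} if $a\cap c\in\cA$ for every $c\in\cC$ which misses $S$.

\begin{de}
A \emph{tower} of length $\lambda\le\om_2$ is a sequence $(L_\eta,\cG_\eta)_{\eta<\lambda}$, with associated algebras $\cA_\xi=\langle\bigcup_{\eta<\xi}\cG_\eta\rangle$ for $\xi\le\lambda$, such that the $L_\eta$ are pairwise disjoint thin sets, and $\cG_\eta$ is a family of at most $\aleph_1$ subsets of $B$, each in $\cA_\eta$ off $L_\eta$.
\end{de}

Given a tower and $\xi\le\lambda$, set
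\[ F_\xi=B\setminus\bigcup_{\eta<\xi}L_\eta, \qquad K_\xi=\St(\cA_\xi), \qquad X_\xi=\square K_\xi^\om. \]
We write $\pi_\xi$ for the restriction map from any later Stone space onto $K_\xi$, and also for the induced continuous map onto $X_\xi$. If $\xi<\om_2$, then $|B\setminus F_\xi|\le\aleph_1$, there are only $\aleph_1$ many $\cA_\xi$-boxes, and $X_\xi$ is paracompact by Theorem~\ref{T:Kunen}. If $\xi$ has uncountable cofinality, then $\cA_\xi=\bigcup_{\zeta<\xi}\cA_\zeta$.

\begin{lemma}\label{L:off}
Let $\zeta\le\xi\le\lambda$. Every member of $\cA_\xi$ is in $\cA_\zeta$ off some thin subset of $F_\zeta\setminus F_\xi$.
\end{lemma}
\begin{proof}
Fix $\zeta$ and use induction on $\xi$. The sets with the stated property include all members of $\cA_\zeta$. They form a patched algebra, because $\cA_\zeta$ is patched and countable unions of thin sets are thin. So it suffices to consider $a\in\cG_\eta$, where $\zeta\le\eta<\xi$.

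Take a funnel around $L_\eta$, with rings $e_\alpha$. Each $a\cap e_\alpha$ belongs to $\cA_\eta$. Inductively it is in $\cA_\zeta$ off a thin set $S_\alpha\sub F_\zeta\setminus F_\eta$. Let
\[ S=L_\eta\cup\bigcup_{\alpha<\om_1}(S_\alpha\cap e_\alpha). \]
This is a subset of $F_\zeta\setminus F_\xi$ of size at most $\aleph_1$. Any cover of $S$ by open subsets of $B$ has a countable subfamily covering $L_\eta$, and this subfamily covers all but countably many rings. As each $S_\alpha\cap e_\alpha$ is Lindel\"of, we see that $S$ is thin.

Suppose $c\in\cC$ misses $S$. Then $c\cap e_\alpha$ misses $S_\alpha$, so $a\cap c\cap e_\alpha\in\cA_\zeta$ for every $\alpha$. Since $c$ is covered by countably many rings and $\cA_\zeta$ is patched, $a\cap c\in\cA_\zeta$.
\end{proof}

An ultrafilter is \emph{settled at $\zeta$} if it lies over no thin subset of $F_\zeta$. This depends only on its trace on $\cC$, and remains true when $\zeta$ is increased. A sequence of ultrafilters is settled at $\zeta$ if all its coordinates are.

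\begin{lemma}\label{L:settled}
Let $\xi\le\lambda$ and $u\in K_\xi$.

(1) If $u$ is settled at $\zeta\le\xi$, then $u$ is determined by $\cA_\zeta$.

(2) If $\xi$ has uncountable cofinality, then $u$ is determined by $\cA_\zeta$ for some $\zeta<\xi$.

(3) If $\xi=\om_2$ and $F_{\om_2}=\emptyset$, then $u$ is settled at some $\zeta<\om_2$.
\end{lemma}
\begin{proof}
For (1), take $a\in u$. By Lemma~\ref{L:off} it is in $\cA_\zeta$ off a thin set $S\sub F_\zeta$. Some $c\in u\cap\cC$ misses $S$, and then $a\cap c\in u\cap\cA_\zeta$.

For (2) we may suppose that $u$ is not determined by $\cA_0=\cC$. So some $a\in u$ contains no member of $u\cap\cC$. Choose $\zeta<\xi$ with $a\in\cA_\zeta$. By Lemma~\ref{L:off}, $a$ is in $\cC$ off a thin set $S\sub B\setminus F_\zeta$. By the choice of $a$ no member of $u\cap\cC$ misses $S$, so $u$ lies over $S$. Hence $u$ is settled at $\zeta$, and (1) applies.

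For (3), if $u$ lies over no thin set then it is settled at $0$. If it lies over a thin set $S$, then $S$ misses some $F_\zeta$ with $\zeta<\om_2$, because $|S|\le\aleph_1$. Then $u$ is settled at $\zeta$.
\end{proof}

By (1), a point of $K_\zeta$ or $X_\zeta$ which is settled at $\zeta$ has exactly one preimage at each later level. We use the same name for the point and its preimages.

\section{The Construction}\label{S:construction}

\subsection{Ulam Towers}

\begin{de}\label{D:Ulam}
A tower is an \emph{Ulam tower} if for each $\eta$ there are a funnel $(c^\eta_\alpha)_\alpha$ around $L_\eta$, with rings $e^\eta_\alpha$, and a function $\theta_\eta:B\to\om+1$, such that:

(a) $\theta_\eta$ equals $\om$ on $L_\eta$, and is finite on $F_{\eta+1}$;

(b) $e^\eta_\alpha\cap\theta_\eta^{-1}\{m\}\in\cA_\eta$ for all $\alpha<\om_1$ and $m\in\om$; and

(c) $\cG_\eta$ consists of the sets
\[ V_\eta(T,m)=\theta_\eta^{-1}\{m\}\cap\bigcup_{\alpha\in T}e^\eta_\alpha \qquad (T\in\cT,\ m\in\om). \]
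\end{de}

Since $\cA_\eta$ is patched, (b) implies that each $V_\eta(T,m)$ is in $\cA_\eta$ off $L_\eta$. So to extend an Ulam tower of length $\eta$ by one step, it suffices to give a thin set $L_\eta\sub F_\eta$, a funnel around it, and a function satisfying (a) and (b).

The next lemma is used both to carry out the construction and to refute paracompactness.

\begin{lemma}\label{L:cover}
In an Ulam tower, let $Q$ be a countable set of points of $K_\xi$, each settled at $\xi$. Then $F_\xi$ has a countable cover by members of $\cA_\xi$ which avoids $Q$.
\end{lemma}
\begin{proof}
For $p\in B$ let $Q_p$ be the set of members of $Q$ lying over $p$. The set $P=\{p : Q_p\ne\emptyset\}$ is countable, and misses $F_\xi$.

Fix $p\in P$, say $p\in L_\eta$ where $\eta<\xi$. For fixed $n$ and $m$ the sets $V_\eta(U_{\beta,n},m)$, for $\beta<\om_1$, are pairwise disjoint. Also every $c^\eta_{\beta+1}$ belongs to every member of $Q_p$. So there is $\beta$ such that
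\[ \mathcal V_p=\{B\setminus c^\eta_{\beta+1}\}\cup\{V_\eta(U_{\beta,n},m) : n,m\in\om\} \]
avoids $Q_p$. A point of $F_{\eta+1}\cap c^\eta_{\beta+1}$ lies in a ring $e^\eta_\gamma$ with $\gamma>\beta$, and $\theta_\eta$ is finite there. Hence $\mathcal V_p$ covers $F_{\eta+1}$, and so covers $F_\xi$.

Now choose $\alpha$ such that the cones $[p\rest\alpha]$, for $p\in P$, are pairwise disjoint. The sets $v\cap[p\rest\alpha]$, for $p\in P$ and $v\in\mathcal V_p$, together with $B\setminus P[\alpha]$, form a countable cover of $F_\xi$ avoiding $\bigcup_p Q_p$. Lemma~\ref{L:Ulam} gives a countable cover of $B$ avoiding the rest of $Q$. Take all intersections of a member of the first cover with a member of the second.
\end{proof}

\subsection{Preserving a Common Limit Point}

\begin{lemma}\label{L:step}
Suppose we are given an Ulam tower of length $\xi<\om_2$ and a point $p^*\in F_\xi$. Let $D_i\sub X_\xi$, for $i<\om_1$, consist of points settled at $\xi$, and suppose $\bigcap_i\overline{D_i}\neq\emptyset$ in $X_\xi$. Then the tower extends to an Ulam tower of length $\xi+1$ such that $p^*\in L_\xi$, and some point of $X_{\xi+1}$ which is settled at $\xi+1$ lies in the closure of every $D_i$.
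\end{lemma}
\begin{proof}
Fix $z\in\bigcap_i\overline{D_i}$, and let $N$ be the set of $n$ such that $z(n)$ is not settled at $\xi$. Taking a countable union, we find a thin set $L\sub F_\xi$ containing $p^*$ such that $z(n)$ lies over $L$ for every $n\in N$. Put $L_\xi=L$.

By $\CH$ we can list the $\cA_\xi$-boxes containing $z$ as $(O_\beta)_{\beta<\om_1}$, and the $\cC$-measurable functions from $B$ to $\om$ as $(g_\beta)_{\beta<\om_1}$.

\smallskip
\noindent\textbf{The funnel.} Let $c_0=B$, and take intersections at limits. Suppose $c_\alpha\in\cC$ has been defined and contains $L$. Then $c_\alpha\in z(n)$ for all $n\in N$. So for all $\beta,i\le\alpha$ we can pick
\[ x_{\alpha,\beta,i}\in D_i\cap O_\beta \quad\text{such that}\quad c_\alpha\in x_{\alpha,\beta,i}(n) \text{ for every } n\in N. \]
Let $Q_\alpha=\{x_{\alpha,\beta,i}(n) : \beta,i\le\alpha,\ n\in N\}$. This is a countable set of ultrafilters settled at $\xi$, so none of them lies over $L$. As $\cC$ is a $\sigma$-algebra, there is $c_{\alpha+1}\in\cC$ which belongs to no member of $Q_\alpha$ and satisfies $L\sub c_{\alpha+1}\sub c_\alpha\cap L[\alpha]$. This defines a funnel around $L$ whose ring $e_\alpha$ belongs to every member of $Q_\alpha$.

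\smallskip
\noindent\textbf{The function.} For each $\alpha$, Lemma~\ref{L:cover} provides sets $b_{\alpha,j}\in\cA_\xi$, for $j\in\om$, which cover $F_\xi\cap e_\alpha$ and avoid $Q_\alpha$. Shrinking them, we may assume they are pairwise disjoint subsets of $e_\alpha$ (possibly empty). List $\{g_\beta:\beta\le\alpha\}$ as $\{g_{\alpha,k}:k\in\om\}$. Define $\theta=\theta_\xi$ by
\[ \theta(p)=j+\max_{k\le j}g_{\alpha,k}(p) \quad\text{if } p\in b_{\alpha,j}, \]
and $\theta(p)=\om$ if $p$ is in no $b_{\alpha,j}$. Condition (a) of Definition~\ref{D:Ulam} is clear. Condition (b) holds because
\[ e_\alpha\cap\theta^{-1}\{m\}=\bigcup_{j\le m}\Big(b_{\alpha,j}\cap\{p:\max_{k\le j}g_{\alpha,k}(p)=m-j\}\Big). \]
So we have an Ulam tower of length $\xi+1$.

For $\cC$-measurable $g:B\to\om$ put $W_g=\{p:\theta(p)\ge g(p)\}$. Each set $\theta^{-1}\{m\}=V_\xi(\om_1,m)$ is in $\cA_{\xi+1}$. Patching along the fibers of $g$ shows that $W_g\in\cA_{\xi+1}$. Note that $W_g\cap W_{g'}=W_{\max(g,g')}$.

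\smallskip
\noindent\textbf{Claim 1:} if $\beta\le\alpha$ and $q\in Q_\alpha$, then $W_{g_\beta}\in q$.

Indeed, let $g_\beta=g_{\alpha,k}$. Then $W_{g_\beta}$ contains $e_\alpha\setminus\bigcup_{j<k}b_{\alpha,j}$, which is in $q$.

\smallskip
\noindent\textbf{Claim 2:} for each $a\in\cA_{\xi+1}$ there are $a'\in\cA_\xi$ and a $\cC$-measurable $g$ such that $a\cap W_g=a'\cap W_g$.

The sets $a$ with this property form an algebra containing $\cA_\xi$. It contains each $V_\xi(T,m)$, since this set misses $W_g$ when $g$ is constantly $m+1$. It remains to see that this algebra is patched. Let $d_j\in\cC$ be pairwise disjoint, and let $a'_j$ and $f_j$ witness the property for $a_j$. Let $g$ equal $f_j$ on $d_j$, and $0$ outside $\bigcup_j d_j$. Then $\bigcup_j(d_j\cap a'_j)$ and $g$ witness the property for $\bigcup_j(d_j\cap a_j)$.

\smallskip
\noindent\textbf{The limit point.} For $n\notin N$ let $z'(n)$ be the unique extension of $z(n)$ to $\cA_{\xi+1}$. For $n\in N$ let $z'(n)$ consist of all members of $\cA_{\xi+1}$ which contain a set $a\cap W_g$, where $a\in z(n)$ and $g$ is $\cC$-measurable.

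Take any $i<\om_1$, any $a_n\in z(n)$ for $n\in\om$, and any $\beta_n<\om_1$ for $n\in N$. Let $O_\beta=\prod_n\widehat{a_n}$, and choose $\alpha<\om_1$ above $i$, $\beta$ and all the $\beta_n$. By Claim~1, the point $x=x_{\alpha,\beta,i}$ of $D_i$ satisfies
\begin{equation}\label{E:approx}
a_n\in x(n) \text{ for } n\notin N, \qquad a_n\cap W_{g_{\beta_n}}\in x(n) \text{ for } n\in N.
\end{equation}
In particular the sets $a_n\cap W_{g_{\beta_n}}$ are non-empty. So for $n\in N$, $z'(n)$ is a proper filter extending $z(n)$, and by Claim~2 it is an ultrafilter. Thus $z'\in X_{\xi+1}$. The conditions in \eqref{E:approx} describe a neighborhood base at $z'$, so $z'$ is in the closure of every $D_i$.

Finally, if $n\notin N$ then $z'(n)$ is already settled at $\xi$. If $n\in N$ then $z'(n)$ lies over $L$, which misses $F_{\xi+1}$. Hence $z'$ is settled at $\xi+1$.
\end{proof}

\subsection{The Recursion}

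\begin{prop}\label{P:tower}
There is an Ulam tower of length $\om_2$, with $F_{\om_2}=\emptyset$, which has the following property. If $D_i\sub X_{\om_2}$ has size at most $\aleph_1$, for $i<\om_1$, and $\bigcap_i\overline{\pi_\xi D_i}\ne\emptyset$ for every $\xi<\om_2$, then $\bigcap_i\overline{D_i}\ne\emptyset$.
\end{prop}
\begin{proof}
Well-order $B$ in type $\om_2$. Fix a surjection $\xi\mapsto(\zeta_\xi,\nu_\xi)$ of $\om_2$ onto $\om_2\times\om_2$ such that $\zeta_\xi\le\xi$.

Once the tower has been built up to length $\zeta$, a \emph{$\zeta$-task} is an $\om_1$-sequence of subsets of $X_\zeta$, each of size at most $\aleph_1$ and consisting of points settled at $\zeta$. By $(*)$ we have $|X_\zeta|\le\aleph_2$, and there are at most $\aleph_2$ many $\zeta$-tasks. List them in type $\om_2$.

At stage $\xi$ let $p^*$ be the least point of $F_\xi$. Regard the $\nu_\xi$-th $\zeta_\xi$-task as a sequence of subsets of $X_\xi$. If their closures have a common point, extend the tower by Lemma~\ref{L:step}. Otherwise let $L_\xi=\{p^*\}$, take any funnel around it, and let $\theta_\xi$ be $\om$ at $p^*$ and $0$ elsewhere. The choice of $p^*$ ensures that $F_{\om_2}=\emptyset$.

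Now let $(D_i)_i$ be as in the statement. By Lemma~\ref{L:settled}(3) there is $\zeta<\om_2$ at which all points of $\bigcup_i D_i$ are settled. Then $(\pi_\zeta D_i)_i$ is a $\zeta$-task. It was considered at some stage $\xi\ge\zeta$, where it is identified with $(\pi_\xi D_i)_i$. By hypothesis Lemma~\ref{L:step} was applied at that stage. So some $z'\in\bigcap_i\overline{\pi_{\xi+1}D_i}$ is settled at $\xi+1$. By Lemma~\ref{L:settled}(1), the preimage of $z'$ in $X_{\om_2}$ has a neighborhood base of $\cA_{\xi+1}$-boxes. Hence it lies in every $\overline{D_i}$.
\end{proof}

\section{Normal but Not Paracompact}\label{S:main}

Fix a tower as in Proposition~\ref{P:tower}, and write $K=K_{\om_2}$ and $X=\square K^\om$.

\subsection{Collectionwise Normality}

\begin{prop}\label{P:factor}
Let $H_i$, for $i<\om_1$, be closed subsets of $X$ with empty intersection. Then $\bigcap_i\overline{\pi_\xi H_i}=\emptyset$ for some $\xi<\om_2$.
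\end{prop}
\begin{proof}
Suppose not. For each $\xi<\om_2$ of cofinality $\om_1$ pick $z_\xi\in\bigcap_i\overline{\pi_\xi H_i}$. By Lemma~\ref{L:settled}(2) there is $\zeta(\xi)<\xi$ such that all coordinates of $z_\xi$ are determined by $\cA_{\zeta(\xi)}$. By the Pressing Down Lemma, $\zeta(\xi)$ takes a constant value $\zeta$ on an unbounded set $I\sub\om_2$.

For each $i$ choose $D_i\sub H_i$, of size at most $\aleph_1$, which meets every $\cA_\zeta$-box that meets $H_i$. If $\xi\in I$, then the $\cA_\zeta$-boxes around $z_\xi$ form a neighborhood base in $X_\xi$, so $z_\xi\in\bigcap_i\overline{\pi_\xi D_i}$. As $I$ is unbounded and the restriction maps are continuous, $\bigcap_i\overline{\pi_\xi D_i}\neq\emptyset$ for every $\xi<\om_2$. Proposition~\ref{P:tower} now gives a point of $\bigcap_i\overline{D_i}\sub\bigcap_i H_i$, a contradiction.
\end{proof}

Passing to complements, every open cover of $X$ of size at most $\aleph_1$ is refined by the preimage of an open cover of one of the paracompact spaces $X_\xi$.

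\begin{prop}\label{P:normal}
$X$ is $\aleph_1$-paracompact, has extent at most $\aleph_1$, and is collectionwise normal.
\end{prop}
\begin{proof}
The first claim follows from the preceding remark, because preimages of locally finite open covers are locally finite.

Suppose $E\sub X$ is closed and discrete of size $\aleph_2$. For each $E'\sub E$, apply Proposition~\ref{P:factor} to $E'$ and $E\setminus E'$. We find that $E'=E\cap\pi_\xi^{-1}C$ for some $\xi<\om_2$ and closed $C\sub X_\xi$. But each $X_\xi$ has weight at most $\aleph_1$, so by $(*)$ there are only $\aleph_2$ such pairs $(\xi,C)$, while $E$ has $2^{\aleph_2}$ subsets. This proves the second claim.

Let $\{H_i:i\in J\}$ be a discrete family of non-empty closed sets. By the second claim $|J|\le\aleph_1$. The open sets $G_k=X\setminus\bigcup_{i\ne k}H_i$ cover $X$. Taking a star refinement in a suitable $X_\xi$, and pulling it back, we obtain an open cover $\mathcal W$ of $X$ such that the union of any two intersecting members lies in some $G_k$. Since $G_k$ meets $H_i$ only when $i=k$, the open sets $\bigcup\{W\in\mathcal W:W\cap H_i\neq\emptyset\}$, for $i\in J$, are pairwise disjoint.
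\end{proof}

\subsection{Not Paracompact}

\begin{prop}\label{P:notL}
Both $X$ and $K_\delta$ have open covers with no subcover of size at most $\aleph_1$.
\end{prop}
\begin{proof}
For $p\in B\sub K$ let $\mathbf p\in X$ be the sequence with constant value $p$. Take any $x\in X$. By Lemma~\ref{L:settled}(3) it is settled at some $\xi<\om_2$. By Lemma~\ref{L:cover} there are $b_n\in\cA_\xi$, for $n\in\om$, which cover $F_\xi$ and belong to no coordinate of $x$. The box $\prod_n(K\setminus\widehat{b_n})$ is a neighborhood of $x$, and contains $\mathbf p$ only if $p\notin F_\xi$. So $X$ is covered by open sets each containing at most $\aleph_1$ of the $\aleph_2$ many points $\mathbf p$.

If $x$ has constant value $u$, then $\bigcap_n(K\setminus\widehat{b_n})$ is a $G_\delta$ set containing $u$ and at most $\aleph_1$ points of $B$. This gives the claim for $K_\delta$.
\end{proof}

\begin{thr}\label{T:main}
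Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is a compact zero-dimensional space $K$, of weight $\aleph_2$ and character $\aleph_1$, such that $\square K^\om$ is collectionwise normal and $\aleph_1$-paracompact, but is not paracompact, or even meta-Lindel\"of.
\end{thr}
\begin{proof}
The claims about $\square K^\om$ follow from Propositions~\ref{P:normal} and~\ref{P:notL} and Lemma~\ref{L:extent}. The weight of $K$ is at most $|\cA_{\om_2}|\le\aleph_2$, and it exceeds $\aleph_1$ by Theorem~\ref{T:Kunen}(3). The character is at most $\aleph_1$ by Lemma~\ref{L:settled}(2). It is uncountable because, by Arhangel'skii's theorem, a first countable compact space has weight at most $2^{\aleph_0}$.
\end{proof}

\subsection{Nabla Products}

\begin{coro}\label{C:nabla}
The spaces $\nabla K^\om$ and $K_\delta$ are collectionwise normal but not paracompact.
\end{coro}
\begin{proof}
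By Theorem~\ref{T:Kunen}(1), $\nabla K^\om$ is a closed continuous image of $X$, and it contains $K_\delta$ as a closed subspace. So both spaces are collectionwise normal and have extent at most $\aleph_1$. By Proposition~\ref{P:notL} and Lemma~\ref{L:extent}, $K_\delta$ is not paracompact. Hence neither is $\nabla K^\om$.
\end{proof}

We deduce that `paracompact' cannot be replaced by `normal' in Theorem~\ref{T:Kunen}(2).

\begin{coro}\label{C:transfer}
Under $(*)$ there are compact spaces $Y_n$ such that $\nabla_n Y_n$ is collectionwise normal but $\square_n Y_n$ is not normal.
\end{coro}
\begin{proof}
Let $Y_0=\beta X$, and $Y_n=K$ for $n\ge1$. Then $\nabla_n Y_n$ is homeomorphic to $\nabla K^\om$. But $\square_n Y_n$ is homeomorphic to $\beta X\times X$, which is not normal by Tamano's theorem.
\end{proof}

\section{Products of Paracompact Box Products}\label{S:products}

Here we replace individual points of $B$ by Cantor sets (compare the modification of points of character $\om_1$ in \cite{Us}). We divide these replacements between two spaces by a Bernstein-type partition, in the manner of \cite{Pr}.

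\begin{thr}\label{T:product}
Under $(*)$ there are compact spaces $M_0$ and $M_1$ such that $\square M_0^\om$ and $\square M_1^\om$ are paracompact, but their product, $\square(M_0\times M_1)^\om$, is not normal.
\end{thr}
\begin{proof}
Let $O_k$ be the set of points of the Cantor set $2^\om$ which vanish on the first $k$ coordinates. Choose distinct non-zero $r_\alpha\in2^\om$, for $\alpha<\om_1$, such that $r_{\gamma+j}\in O_j$ whenever $\gamma$ is a limit and $j\in\om$. For $p\in B$ define $\varphi_p:B\to2^\om$ by $\varphi_p(p)=0$, and $\varphi_p(p')=r_\alpha$ if $p'$ first differs from $p$ at $\alpha$.

For $P\sub B$ let $\cB_P$ be the Boolean algebra generated by $\cC$ and the sets $\varphi_p^{-1}O$, where $p\in P$ and $O\sub2^\om$ is clopen. (We do not close under patching.) Each $\varphi_p^{-1}O$ is in $\cC$ off $\{p\}$, and each member of $\cB_P$ involves only finitely many generators. Hence, for $P'\sub P$:
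\begin{equation}\label{E:det}
\text{if $u\in\St(\cB_P)$ lies over no point of $P\setminus P'$, then $\cB_{P'}$ determines $u$.}
\end{equation}
For a sequence $z$ of ultrafilters let $s(z)$ be the countable set of points over which some $z(n)$ lies.

\smallskip
\noindent\textbf{The spaces.} Well-order $B$ in type $\om_2$, and let $E_\xi$ be its initial segment of type $\xi$. Consider triples $(\zeta,P,Z)$, where $\zeta<\om_2$, $P\sub E_\zeta$, and $Z$ is closed in $\square\St(\cB_P)^\om$. By $(*)$ there are $\aleph_2$ of them. Call a triple \emph{large} if for every $\xi<\om_2$ some $z\in Z$ has $s(z)\cap E_\xi\sub E_\zeta$.

In a recursion of length at most $\om_2$, choose for each large triple points $z^0,z^1\in Z$ so that all the resulting sets $s(z^i)\setminus E_\zeta$ are pairwise disjoint. This is possible because, at each step, the sets chosen earlier lie in some $E_\xi$. So there is a partition $B=B_0\cup B_1$ such that $s(z^i)\cap B_i\sub E_\zeta$ for every large triple and $i<2$. Let $M_i=\St(\cB_{B_i})$.

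\smallskip
\noindent\textbf{The box powers are paracompact.} Fix $i<2$. By Theorem~\ref{T:Kunen}(3) it suffices to derive a contradiction from an open cover $\mathcal U$ of $\square M_i^\om$ with no subcover of size at most $\aleph_1$.

Let $P_\xi=B_i\cap E_\xi$. Let $H_\xi$ be the set of points lying in no $\cB_{P_\xi}$-box which is contained in a member of $\mathcal U$. The sets $H_\xi$ decrease, and they are non-empty since there are only $\aleph_1$ many $\cB_{P_\xi}$-boxes. Each $H_\xi$ is the preimage of a closed set $Z_\xi\sub\square\St(\cB_{P_\xi})^\om$. Pick $x_\xi\in H_\xi$. Pressing down on the ordinals of cofinality $\om_1$, we find $\zeta$ such that $s(x_\xi)\cap E_\xi\sub E_\zeta$ for unboundedly many $\xi$. So $(\zeta,P_\zeta,Z_\zeta)$ is large.

Let $x\in H_\zeta$ restrict to the point $z^i$ chosen for this triple. Then $s(x)\cap B_i\sub P_\zeta$. By \eqref{E:det}, $x$ has a neighborhood base of $\cB_{P_\zeta}$-boxes. One of them is contained in a member of $\mathcal U$, contradicting $x\in H_\zeta$.

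\smallskip
\noindent\textbf{The product is not normal.} Let $M=M_0\times M_1$. As in Corollary~\ref{C:nabla}, if $\square M^\om$ were normal then $M_\delta$ would be normal. Let $E=\{(p,p):p\in B\}$, which has size $2^{\aleph_1}$. By Jones' Lemma it suffices to show that, in $M_\delta$, the set $E$ is closed and discrete, and lies in the closure of a set of size $\aleph_1$.

Take $(u_0,u_1)\in M$. If one of the $u_i$ lies over no point, then Lemma~\ref{L:Ulam} gives a $G_\delta$ set containing $(u_0,u_1)$ and missing $E$. If they lie over different points, then disjoint cones give such a set. Suppose both lie over $p$, where $p\in B_i$. There is $r\in2^\om$ such that $\varphi_p^{-1}O\in u_i$ for each of the countably many clopen sets $O$ containing $r$. Some cone around $p$ meets $\varphi_p^{-1}\{r\}$ in a subset of $\{p\}$. So $(u_0,u_1)$ lies in a $G_\delta$ set containing at most one point of $E$. Thus $E$ is closed and discrete in $M_\delta$.

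For each countable limit $\gamma$ and each $t:\gamma+\om\to2$, choose $p^t_j\in B$ which first differs from $t$ at $\gamma+j$. Let $d_t$ be a cluster point, in the compact space $M$, of the sequence $(p^t_j,p^t_j)_{j\in\om}$. By $\CH$ there are at most $\aleph_1$ points $d_t$.

Let $p\in B_i$. By \eqref{E:det}, every $G_\delta$ set containing $(p,p)$ contains, for some limit $\gamma$, the set
\[ \big\{(u_0,u_1) : [p\rest\gamma]\in u_0\cap u_1, \text{ and } \varphi_p^{-1}O_k\in u_i \text{ for all } k\in\om\big\}. \]
Put $t=p\rest(\gamma+\om)$. Then $p^t_j\in[p\rest\gamma]\cap\varphi_p^{-1}O_k$ whenever $j\ge k$, so $d_t$ belongs to this set. Hence $E$ lies in the closure of the $d_t$'s in $M_\delta$, as required.
\end{proof}

\section{Open Problems}

We used $2^{\aleph_1}=\aleph_2$ to list all tasks while keeping the intermediate algebras of size $\aleph_1$. Kunen's characterization of paracompactness needs only $\CH$.

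\begin{ques}
Does $\CH$ alone imply that some countable box product of compact spaces is normal but not paracompact?
\end{ques}

Roitman \cite{Ro79} showed that if $\mathfrak d=\mathfrak c$ then countable box products of first countable compact spaces are paracompact. So a positive answer to the next question requires a model quite unlike ours.

\begin{ques}
Is it consistent that a countable box product of first countable compact spaces is normal but not paracompact? Can this happen for $\square(\om+1)^\om$ or $\square[0,1]^\om$?
\end{ques}

For nabla powers of compact spaces, monotone normality implies paracompactness, while by Corollary~\ref{C:nabla} collectionwise normality consistently does not. Another natural weakening of monotone normality remains.

\begin{ques}
If $Y$ is compact and $\nabla Y^\om$ is hereditarily normal, must $\nabla Y^\om$ be paracompact?
\end{ques}

\end{document}
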